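\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\ud}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kp}{\kappa}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\begin{document}
\title[Support functions and total curvature]{Support functions and continuity of the total Gauss-Kronecker curvature of definable families}
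\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(T_t)_{t\in\R}$ be a family of $C^2$ hypersurfaces of $\Rn$, definable in a polynomially bounded o-minimal structure. Dutertre and Grandjean proved that the total curvature and the total absolute curvature of $T_t$ are continuous at every regular value at which the family is horizontally spherical at infinity. We give a short and elementary proof of their theorem, whose main step is the mean value theorem applied to a support function. We also show that the theorem fails in every o-minimal structure which is not polynomially bounded.
\end{abstract}
\maketitle

\section{Introduction}

Regularity at infinity of a complex polynomial family can often be detected by the constancy of some integers. These are Euler characteristics in the works of H\`a and L\^e \cite{HaLe} and of Parusi\'nski \cite{Par}, and polar intersection multiplicities in that of Tib\u{a}r \cite{Tib}. Over the reals their role is played by volumes and curvature integrals, and one asks for continuity. Local results of this kind were obtained by Comte \cite{Com} and by Nguyen and Valette \cite{NgVa}, among others.

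For the levels of a definable function on $\Rn$, Grandjean \cite{Gra1} showed that the total curvature and the total absolute curvature have finitely many discontinuities. He also related these discontinuities to unbounded branches of polar curves (see \cite[Section 3]{Gra2}). Dutertre and Grandjean \cite{DuGr1} then found a condition at infinity which guarantees continuity. Their later paper \cite{DuGr2} allows several parameters and any o-minimal structure, but its main theorems concern signed curvatures and assume the stronger Malgrange-Rabier condition. We know of no other proof of the theorem of \cite{DuGr1} than the original one, and the purpose of this note is to give a simpler one.

\medskip
Let $F:\Rn\times\R\to\R$ be a $C^2$ function, definable in a polynomially bounded o-minimal structure, and having $0$ as a regular value. Let $\bt_M$ be the restriction of $(\bx,t)\mapsto t$ to $M:=F^{-1}(0)$. When $t$ is a regular value of $\bt_M$, write $K(t)$ and $|K|(t)$ for the integrals over $T_t:=\{\bx : F(\bx,t)=0\}$ of its Gauss-Kronecker curvature and of the absolute value of this curvature. The result is the following.

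\smallskip\noindent
{\bf Theorem \ref{thm:main}} (\cite[Theorem 8.1]{DuGr1}). {\em If $\bt_M$ is horizontally spherical at infinity at the regular value $c$, then $|K|$ and $K$ are continuous at $c$.}

\smallskip\noindent
The hypothesis means that the normal to $T_t$ at $\bx$ becomes orthogonal to the direction of $\bx$ as $|\bx|\to\infty$ and $t\to c$.

The proof in \cite{DuGr1} first turns the hypothesis into a \L ojasiewicz inequality at infinity with exponent smaller than $1$. It integrates a vector field to bound the dimension of the set of points at infinity over $c$. It then uses Thom stratifications of a family of regions, and a limit over that family, to bound the dimension of the set of limits of normals. The conclusion comes from the study of Hausdorff limits of Gauss images in \cite{Gra1}.

None of these steps is needed here. Our key point is Lemma \ref{lem:escape}: for almost every $\bv$, the points of $T_t$ with normal $\bv$ do not go to infinity as $t\to c$. The reason is that the position vector $\bx$ is the gradient, with respect to the normal $\bv$, of the support function $h=\la\bx,\bv\ra$. If these points went to infinity for an open set of normals, sphericalness would make the logarithmic derivative of $h$ in $\bv$ as large as a negative power of $|t-c|$. Then $h$ would be exponentially large, which polynomial boundedness forbids. The continuity of both $|K|$ and $K$ follows by dominated convergence. Besides calculus and Sard's theorem, we use only the general facts on o-minimal structures listed in Section \ref{section:misc}.

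Several ingredients are not new. Computing total curvature by counting the points with a given normal goes back at least to Chern and Lashof \cite{ChLa}. The reduction to generic polar curves is Grandjean's \cite{Gra1,Gra2}, and is pointed out in \cite{DuGr1}. The formula for the gradient of a support function is classical in convexity and Legendre duality, and composing with a function of one variable to make a gradient large is familiar from Kurdyka's work \cite{Kur}. The statement of Lemma \ref{lem:escape} is a weak form of \cite[Lemma 8.2]{DuGr1}. Our contribution is its direct proof.

\medskip
Sections \ref{section:misc} and \ref{section:family} fix the tools and the definitions. The whole proof is in Section \ref{section:main}, which also covers connected components and levels of functions. Section \ref{section:exp} gives a counterexample in the structures which are not polynomially bounded.

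\section{Miscellaneous material}\label{section:misc}

We write $\bx=(x_1,\ldots,x_n)$ for points of $\Rn$, and $\bS^{n-1}$ for the unit sphere. Fix an o-minimal structure $\cM$ expanding the real field. ``Definable'' means definable in $\cM$. Since $\bx\mapsto\bx/\sqrt{1+|\bx|^2}$ is semi-algebraic, this is the same as ``globally definable'' in \cite{DuGr1}.

The following facts can be found in \cite[Chapters 3, 6 and 7]{vdD}.

\smallskip\noindent
{\bf (O1)} {\em Monotonicity and cell decomposition.} A definable function of one variable is piecewise $C^1$, and constant or strictly monotonic on each piece. A definable mapping is $C^1$ on each cell of a suitable finite decomposition of its domain into $C^1$ cells. In particular, a definable set with empty interior has measure zero, and a definable $C^1$ function has finitely many critical values.

\smallskip\noindent
{\bf (O2)} {\em Uniform finiteness.} In a definable family of discrete sets, the members are finite and their cardinalities are bounded.

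\smallskip\noindent
{\bf (O3)} {\em Choice and curve selection.} A definable family of non-empty sets has a definable section. If a definable subset of $\Rn\times\R$ contains a sequence along which $|\bx|\to\infty$ and $t\to c$, then it contains a definable $C^1$ arc along which $|\bx|\to\infty$, $t\to c$ and $\bx/|\bx|$ converges. (This is the usual curve selection, once $\Rn$ is identified with the open unit ball.)

\smallskip
We will use (O1) in the following form: {\em if $U$ is an open ball, a definable mapping on $U\times\,]0,\ve[$ is $C^1$ on $B\times\,]0,\delta[$ for some open ball $B\subset U$ and some $\delta>0$.} Indeed, the lowest cell of the domain above an open cell of $U$ is a band $\{0<t<\beta(\bv)\}$, with $\beta$ positive and continuous.

\smallskip
Except in Section \ref{section:exp}, we assume that $\cM$ is polynomially bounded. We then have, by \cite{Mil}:

\smallskip\noindent
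{\bf (O4)} {\em Growth.} For each positive definable function $g$ on $]0,\ve[$, there is a real number $e$ such that $g(t)/t^e$ has a finite positive limit as $t\to0$.

\section{Curvature and regularity at infinity of definable families of hypersurfaces}\label{section:family}

Let $F$, $M$, $\bt_M$ and $T_t$ be as in the introduction. The critical points of $\bt_M$ are the points of $M$ where the partial gradient $\partial_\bx F$ vanishes. Let $c$ be a regular value of $\bt_M$. By (O1), some interval $I:=\,]c-\ve,c+\ve[$ consists of regular values. On $\bt_M^{-1}(I)$ we have the definable $C^1$ mapping
$$
\bN:=\frac{\partial_\bx F}{|\partial_\bx F|}.
$$
For $t\in I$, the Gauss mapping of $T_t$ is $\bN_t:=\bN(\cdot,t):T_t\to\bS^{n-1}$. Its Gauss-Kronecker curvature $\kp_t(\bx):=\det \ud_\bx\bN_t$ is definable and continuous in $(\bx,t)$. We set
$$
K(t):=\int_{T_t}\kp_t(\bx)\,\ud\bx \quad\text{and}\quad |K|(t):=\int_{T_t}|\kp_t(\bx)|\,\ud\bx .
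$$

The sets
$$
P(\bv,t):=\{\bx\in T_t \,:\, \bN_t(\bx)=\bv,\ \kp_t(\bx)\neq0\}
$$
are discrete by the inverse function theorem. By (O2), their cardinalities are bounded independently of $(\bv,t)$. The change of variables $\bv=\bN_t(\bx)$, on $\{\kp_t>0\}$ and on $\{\kp_t<0\}$, shows that both integrals converge and that
\begin{equation}\label{eq:count}
|K|(t)=\int_{\bS^{n-1}}\#P(\bv,t)\,\ud\bv,\qquad
K(t)=\int_{\bS^{n-1}}\sum_{\bx\in P(\bv,t)}\sign\kp_t(\bx)\,\ud\bv .
\end{equation}

\begin{definition}[{\cite[Definition 4.7]{DuGr1}}]\label{def:spherical}
The function $\bt_M$ is \emph{horizontally spherical at infinity at $c$} if, whenever points $(\bx_j,t_j)$ of $M$ satisfy $|\bx_j|\to\infty$, $\bx_j/|\bx_j|\to\bu$ and $t_j\to c$, every accumulation value of $\bN(\bx_j,t_j)$ is orthogonal to $\bu$.
\end{definition}

\begin{remark}
The introduction of \cite{DuGr1} states this condition with $\nabla\bt_M/|\nabla\bt_M|$ in place of $\bN$. The two forms are equivalent \cite[Lemma 4.8]{DuGr1}. We do not use this below, but here is a proof.

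Write $\nabla F/|\nabla F|=(\lambda\bN,\mu)$, with $\lambda>0$ and $\lambda^2+\mu^2=1$. Then $\nabla\bt_M/|\nabla\bt_M|=(-\mu\bN,\lambda)$, so Definition \ref{def:spherical} implies the other form. If Definition \ref{def:spherical} fails, (O3) gives an arc in $M$ along which $|\bx|\to\infty$, $t\to c$, $\bx/|\bx|\to\bu$, and $\la\bN,\bu\ra$ stays away from $0$. Parameterize it by $|\bx|$. Monotonicity and l'H\^opital's rule give $\bx'\to\bu$ and $t'\to0$. The relation $\lambda\la\bN,\bx'\ra+\mu t'=0$ forces $\lambda\to0$. Hence $|\mu|\to1$, and the other form fails too.
\end{remark}

\section{Main result}\label{section:main}

\begin{theorem}[Dutertre and Grandjean]\label{thm:main}
Let $F:\Rn\times\R\to\R$ be a $C^2$ function, definable in a polynomially bounded o-minimal structure. Suppose that $0$ is a regular value of $F$, and put $M=F^{-1}(0)$. If $\bt_M$ is horizontally spherical at infinity at the regular value $c$, then $|K|$ and $K$ are continuous at $c$.
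\end{theorem}

After a translation we may assume $c=0$. Call a non-zero vector $\bv$ of $\Rn$ \emph{escaping} if there are points $(\bx_j,t_j)$ of $M$ such that
$$
t_j\neq0,\qquad t_j\to0,\qquad |\bx_j|\to\infty,\qquad \bN(\bx_j,t_j)=\bv/|\bv| .
$$
The theorem rests on the next lemma.

\begin{lemma}\label{lem:escape}
In the situation of Theorem \ref{thm:main}, the escaping vectors form a set of measure zero in $\Rn$. Since this set is a cone, almost no $\bv\in\bS^{n-1}$ is escaping.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the lemma and Sard's theorem for $C^1$ mappings between manifolds of equal dimension, almost every $\bv\in\bS^{n-1}$ is a regular value of $\bN_0$ and is not escaping. Fix such a $\bv$. The integrands in \eqref{eq:count} are uniformly bounded. By dominated convergence, it is enough to show that their values at $\bv$ do not depend on $t$, for $t$ near $0$.

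Consider $\Psi:=(\bN,\bt_M):\bt_M^{-1}(I)\to\bS^{n-1}\times I$. The fibre $\Psi^{-1}(\bv,0)=P(\bv,0)\times\{0\}$ is finite. At each of its points $\ker\ud\Psi=\ker\ud\bN_0=0$, so $\Psi$ is a local diffeomorphism there. Choose disjoint open neighbourhoods $W_1,\ldots,W_q$ of these points in $M$, on each of which $\Psi$ is a diffeomorphism onto an open set and the curvature has constant non-zero sign.

For small $t$, each $W_l$ contains exactly one point of $\Psi^{-1}(\bv,t)$, and we claim that this fibre has no other point. Otherwise there would be points of $\Psi^{-1}(\bv,t_j)$ outside $\bigcup_l W_l$, with $t_j\neq0$ and $t_j\to0$. They form a bounded sequence, because $\bv$ is not escaping. As $M$ is closed, they accumulate at a point of $\Psi^{-1}(\bv,0)$ outside $\bigcup_l W_l$, which is impossible. Both integrands are therefore constant for small $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:escape}]
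By the symmetry $t\mapsto-t$, it is enough to treat the vectors which escape with all $t_j>0$. For integers $1\le i\le n$ and $k>1/\ve$, let $E_{i,k}$ be the set of non-zero $\bv\in\Rn$ such that, for every $t\in\,]0,1/k[$, some point $\bx$ of $T_t$ satisfies
\begin{equation}\label{eq:E}
\bN_t(\bx)=\frac{\bv}{|\bv|},\qquad |\bx|\le t^{-k},\qquad \frac{|x_i|}{1+|\la\bx,\bv\ra|}\ge t^{-1/k}.
\end{equation}
These are countably many definable sets. By (O1), the lemma follows from the two claims below.

\medskip\noindent
1) {\em Each vector $\bv$ escaping with $t_j>0$ lies in some $E_{i,k}$.}

\smallskip
By (O3), the set $\{\bN=\bv/|\bv|,\ t>0\}$ contains a definable arc along which $t\to0$, $|\bx|\to\infty$ and $\bx/|\bx|\to\bu$. By monotonicity we can use $t$ as its parameter. Sphericalness gives $\la\bu,\bv\ra=0$. So, choosing $i$ with $u_i\neq0$, we have
$$
\frac{|x_i(t)|}{1+|\la\bx(t),\bv\ra|}\longrightarrow+\infty\quad\text{as } t\to0 .
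$$
By (O4), applied to this quotient and to $|\bx(t)|$, the point $\bx(t)$ satisfies \eqref{eq:E} for some $k$ and all small $t$. Increasing $k$ only weakens the inequalities, so $\bv\in E_{i,k}$ for large $k$.

\medskip\noindent
2) {\em Each $E_{i,k}$ has empty interior.}

\smallskip
Suppose that $E_{i,k}$ contains an open ball. By (O3) we can choose a solution $\bx(\bv,t)\in T_t$ of \eqref{eq:E} definably in $(\bv,t)$. By (O1) it is $C^1$ on $B\times\,]0,\delta[$, for some open ball $B$ and some $\delta>0$. Consider the support function
$$
h(\bv,t):=\la\bx(\bv,t),\bv\ra .
$$
For fixed $t$, the point $\bx(\bv,t)$ stays in $T_t$. Hence $\partial\bx/\partial v_i$ is tangent to $T_t$ at this point, that is, orthogonal to $\bv$. It follows that $\partial h/\partial v_i=x_i$, and \eqref{eq:E} gives
$$
\left|\frac{\partial}{\partial v_i}\arsinh h\right|=\frac{|x_i|}{\sqrt{1+h^2}}\ge t^{-1/k}
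\qquad\text{and}\qquad |h|\le|\bv|\,t^{-k}.
$$
Fix two distinct points $\ba,\bb$ of $B$ which differ only in their $i$-th coordinate. By the mean value theorem,
$$
|\bb-\ba|\;t^{-1/k}\;\le\;|\arsinh h(\bb,t)-\arsinh h(\ba,t)|\;=\;O\left(\log\frac1t\right).
$$
This is absurd as $t\to0$.
\end{proof}

The variants stated in \cite[Theorems 8.3 and 9.2]{DuGr1} need no further work. For a connected component $Z$ of $\bt_M^{-1}(I)$, let $K_Z(t)$ and $|K|_Z(t)$ be the integrals of $\kp_t$ and $|\kp_t|$ over $\{\bx:(\bx,t)\in Z\}$.

\begin{theorem}\label{thm:connected}
If the condition of Definition \ref{def:spherical} holds for the sequences lying in $Z$, then $|K|_Z$ and $K_Z$ are continuous at $c$.
\end{theorem}
\begin{proof}
The set $Z$ is definable, open in $M$, and closed in $\Rn\times I$. So \eqref{eq:count} and the two proofs above apply with $Z$ in place of $\bt_M^{-1}(I)$.
\end{proof}

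\begin{corollary}
Let $c$ be a regular value of a definable $C^2$ function $f:\Rn\to\R$. Suppose that
$$
\left\la\frac{\nabla f(\bx)}{|\nabla f(\bx)|},\frac{\bx}{|\bx|}\right\ra\to0\quad\text{as } |\bx|\to\infty \text{ and } f(\bx)\to c .
$$
Then the total curvature and the total absolute curvature of $f^{-1}(t)$ are continuous at $c$. For small $\ve$, the same holds within each connected component of $f^{-1}(]c-\ve,c+\ve[)$.
\end{corollary}
\begin{proof}
Apply Theorems \ref{thm:main} and \ref{thm:connected} to $F(\bx,t)=f(\bx)-t$.
\end{proof}

\section{The case of structures which are not polynomially bounded}\label{section:exp}

Polynomial boundedness was used only once, through (O4) in the first claim of the proof of Lemma \ref{lem:escape}. It cannot be dropped. Trotman and Valette \cite{TrVa} found a local phenomenon of the same kind, for the density along Whitney strata.

\begin{proposition}
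If $\cM$ is not polynomially bounded, then both conclusions of Theorem \ref{thm:main} fail for some analytic family of plane curves, definable in $\cM$, which satisfies all the other hypotheses.
\end{proposition}
\begin{proof}
By Miller's theorem \cite{Mil}, such a structure defines the exponential function, and hence $g(x):=x\arsinh x$. Write $\bx=(x,y)$ and take $F(\bx,t):=y-t\,g(x)$. Since $\partial_yF=1$, neither $F$ nor $\bt_M$ has a critical point, and on $M$ we have
$$
|\la\bN,\bx\ra|\le|t|\cdot|g(x)-xg'(x)|=\frac{|t|\,x^2}{\sqrt{1+x^2}}\le|t|\cdot|\bx| .
$$
So $\bt_M$ is horizontally spherical at infinity at $0$. The curve $T_0$ is a line, whence $|K|(0)=K(0)=0$. On the other hand, $g'(x)=\arsinh x+x/\sqrt{1+x^2}$ increases from $-\infty$ to $+\infty$. For $t\neq0$, the normal to $T_t$ therefore sweeps an open half-circle monotonically, and $|K|(t)=|K(t)|=\pi$.
\end{proof}

\end{document}
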